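\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A counting proof of chaos along any infinite sequence]
{A counting proof that positive entropy implies chaos along any infinite sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countably infinite amenable group $G$ act on a compact metric space with positive topological entropy. Huang, Li and Ye proved that every infinite subset of $G$ admits a Cantor set which is Li-Yorke scrambled along it, and they asked for a topological or combinatorial proof. We give a short one. Its main step is to choose, inside a separated set, a subset of largest weighted cardinality. Neither the variational principle nor measure-theoretic entropy is needed.
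\end{abstract}

\maketitle

\section{Introduction}
In what follows $G$ is a countably infinite discrete amenable group, and a \emph{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,\rho)$.

Let $S=\{s_1,s_2,\dotsc\}$ be an infinite subset of $G$, listed without repetition, and let $\delta>0$. In the terminology originating from \cite{LY75}, a set $K\subset X$ is \emph{$(S,\delta)$-scrambled} if all distinct $x,y\in K$ satisfy
\[
\liminf_{k\to\infty}\rho(s_kx,s_ky)=0
\quad\text{and}\quad
\limsup_{k\to\infty}\rho(s_kx,s_ky)>\delta .
\]

Blanchard, Glasner, Kolyada and Maass \cite{BGKM02} derived the existence of a Cantor scrambled set from positive entropy when $G=\mathbb Z$ and $S=\mathbb Z_+$. Kerr and Li replaced their ergodic argument by a combinatorial one, which applies to amenable groups \cite{KL07} and to sofic groups \cite{KL13}, but which does not allow $S$ to be prescribed.

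Arbitrary sets $S$ were treated by Huang, Li and Ye \cite{HLY21}. They use the variational principle, the Pinsker factor of a relatively independent square \cite{GTW00,D01}, and the uniform mixing theorem of Rudolph and Weiss \cite{RW00,D01}. In \cite[Remark 4.4]{HLY21} they ask for a topological or combinatorial proof. Recently Liu \cite{L26} found a second proof, which extends to sofic groups and makes $\delta$ independent of $S$. It also starts from the variational principle. It then applies Hayes's theorem on relative mixing over the Pinsker factor \cite{H17}, followed by an averaging argument on the relatively independent square.

Our purpose is to prove the theorem of Huang, Li and Ye, with Liu's uniform constant, without any of these tools.

\begin{thm}\label{thm:main}
Let $(X,G)$ be a $G$-system with $h_{top}(X,G)>0$. Then there is $\delta>0$ such that, for each infinite $S\subset G$, the space $X$ contains an $(S,\delta)$-scrambled Cantor set.
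\end{thm}

The proof consists of one inequality about finite sets (Lemma~\ref{lem:count}), one passage to the limit (Lemma~\ref{lem:limit}), and the customary application of Mycielski's theorem.

Several ideas are borrowed. Maximizing cardinality against an exponential penalty is the way spread subfamilies are found in extremal set theory \cite{ALWZ21,KZ22}. Lemma~\ref{lem:count} may be viewed as an analogue, for supports, of the pinning lemmas that remove correlations at a small cost in entropy \cite{RT12,A18}. Averaging separated sets over F{\o}lner sets follows Misiurewicz \cite{M76}, although here the sets themselves are averaged rather than their points. The limit sets are relatives of the weakly mixing sets of Blanchard and Huang \cite{BH08}. Fatou's lemma and Mycielski's theorem play the same roles as in \cite{HLY21}.

Section 2 collects standard facts, and Section 3 contains the proof. Section 4 is not needed for Theorem~\ref{thm:main}. It includes a separate short proof of the refinement \cite[Theorem 3.1]{HLY21}, which places the scrambled sets in Pinsker fibres.

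\section{Preliminaries}
A \emph{Mycielski set} is a countable union of Cantor sets. We quote the following case of \cite[Theorem 1]{My}.

\begin{thm}\label{thm:Myc}
If $Y$ is a non-empty perfect compact metric space and $W$ is a dense $G_\delta$ subset of $Y\times Y$, then some dense Mycielski set $K\subset Y$ satisfies $(x,y)\in W$ for all distinct $x,y\in K$.
\end{thm}

It will be used through a routine consequence.

\begin{lem}\label{lem:criterion}
Let $Y\subset X$ be non-empty and closed, let $a\neq b$ be points of $X$, and let $t_1,t_2,\dotsc$ be distinct elements of $S$. Suppose that, whenever $U$ is an open set meeting $Y$ and $V$ is an open set containing $a$ or $b$,
\begin{equation}\label{eq:hit}
Y\cap U\cap t_k^{-1}V\neq\emptyset\quad\text{for all large }k.
\end{equation}
Then $Y$ has a dense Mycielski subset which is $(S,\delta)$-scrambled for every $0<\delta<\rho(a,b)$.
\end{lem}
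\begin{proof}
Applying \eqref{eq:hit} to disjoint neighborhoods of $a$ and $b$ shows that $Y\cap U$ is never a singleton, so $Y$ is perfect. For $z\in\{a,b\}$ and $l\geq1$, the set
\[
\bigcup_{k\geq l}\bigl\{(x,y)\in Y\times Y\colon \rho(t_kx,a)<1/l,\ \rho(t_ky,z)<1/l\bigr\}
\]
is open in $Y\times Y$, and dense by \eqref{eq:hit}. The intersection $W$ of all these sets is a dense $G_\delta$. For $(x,y)\in W$, both $0$ and $\rho(a,b)$ are limit points of the sequence $\rho(t_kx,t_ky)$. Now apply Theorem~\ref{thm:Myc}.
\end{proof}

\subsection{Topological entropy}
Fix a F{\o}lner sequence $\{F_n\}$, so that $|sF_n\Delta F_n|/|F_n|\to0$ for each $s\in G$. For finite $F\subset G$, a set $E\subset X$ is \emph{$(F,\eps)$-separated} if any distinct $x,y\in E$ satisfy $\rho(gx,gy)\geq\eps$ for some $g\in F$. Write $\sep(F,\eps)$ for the largest size of such a set, and put
\[
h(\eps)=\limsup_{n\to\infty}\frac{1}{|F_n|}\log\sep(F_n,\eps).
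\]
If $h_{top}(X,G)>0$, then $h(\eps)>0$ for some $\eps>0$. Indeed, take an open cover $\mathcal U$ of positive entropy, and take $\eps$ such that every open $\eps$-ball lies in a member of $\mathcal U$. As $x$ runs over a maximal $(F,\eps)$-separated set, the sets $\bigcap_{g\in F}g^{-1}B(gx,\eps)$ cover $X$. So $\bigvee_{g\in F}g^{-1}\mathcal U$ has a subcover of size at most $\sep(F,\eps)$.

\subsection{The hyperspace}
The non-empty closed subsets of $X$, with the Hausdorff metric, form a compact metric space $2^X$. Meeting a given open set and missing a given closed set are both open conditions on $Y\in2^X$. For each $s\in G$, the function $Y\mapsto\diam(sY)$ is continuous.

As on any compact metric space, a sequence of Borel probability measures on $2^X$ has a weak$^*$ convergent subsequence. If $m_n\to m$, then $m(O)\leq\liminf m_n(O)$ for open $O$, and $m(C)\geq\limsup m_n(C)$ for closed $C$.

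\section{Proof of the main result}
By Section 2.1, Theorem~\ref{thm:main} follows from the next statement, which also identifies the constant.

\begin{thm}\label{thm:scale}
If $h(\eps)>0$, then for each infinite $S\subset G$ there is a Cantor subset of $X$ which is $(S,\delta)$-scrambled for every $0<\delta<\eps$.
\end{thm}

The idea is to find a closed set $Y$ such that, as $s$ leaves the finite subsets of $G$, the image under $s$ of any fixed open piece of $Y$ nearly fills $sY$. We also need $sY$ to be large for infinitely many $s\in S$. Lemma~\ref{lem:count} gives finite approximations to such a set, and Lemma~\ref{lem:limit} takes their limit.

Fix a countable base $U_1,U_2,\dotsc$ of open subsets of $X$. Call $s\in G$ \emph{$(i,j)$-bad} for $Y\in2^X$ if
\[
Y\cap U_i\neq\emptyset,\qquad
Y\cap s^{-1}U_j\neq\emptyset,\qquad
Y\cap\overline{U_i}\cap s^{-1}\overline{U_j}=\emptyset .
\]
For fixed $s,i,j$ this is an open condition on $Y$.

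\begin{lem}\label{lem:count}
Let $c>0$. There are finite constants $M_{ij}$, depending only on $c,i,j$, with the following property. For all non-empty finite sets $F\subset G$ and $E\subset X$, there is $A\subset E$ such that
\begin{enumerate}
\item $|A|\geq e^{-c|F|}|E|$;
\item for all $g\in F$ and $i,j\geq1$, at most $M_{ij}$ elements of $Fg^{-1}$ are $(i,j)$-bad for $gA$.
\end{enumerate}
\end{lem}
\begin{proof}
For $B\subset E$ put
\[
w(B)=\sum_{\substack{(f,k)\in F\times\{1,2,\dotsc\}\\ fB\cap U_k\neq\emptyset}}c\,2^{-k},
\]
so that $0\leq w(B)\leq c|F|$. Choose $A\subset E$ maximizing $|A|e^{-w(A)}$. Comparison with $E$ gives (1).

Suppose that $g\in F$ and that exactly $q\geq1$ elements $s\in Fg^{-1}$ are $(i,j)$-bad for $gA$. Split $A$ into
\[
B=A\cap g^{-1}U_i\quad\text{and}\quad C=A\setminus g^{-1}U_i .
\]
Every term of $w(B)$ or $w(C)$ occurs in $w(A)$. The term indexed by $(g,i)$ occurs in $w(A)$ but not in $w(C)$. For each of the $q$ bad elements $s$, the set $U_j$ meets $sgA$ and misses $sgB$, so the term indexed by $(sg,j)$ occurs in $w(A)$ but not in $w(B)$. By the choice of $A$,
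\[
1=\frac{|B|}{|A|}+\frac{|C|}{|A|}
\leq e^{w(B)-w(A)}+e^{w(C)-w(A)}
\leq e^{-qc2^{-j}}+e^{-c2^{-i}} .
\]
Hence $q\leq M_{ij}:=-c^{-1}2^{j}\log\bigl(1-e^{-c2^{-i}}\bigr)$.
\end{proof}

\begin{lem}\label{lem:limit}
If $h(\eps)>0$ and $S\subset G$ is infinite, then there is $Y\in2^X$ such that
\begin{enumerate}
\item[(a)] for all $i,j\geq1$, only finitely many elements of $G$ are $(i,j)$-bad for $Y$;
\item[(b)] $\diam(sY)\geq\eps$ for infinitely many $s\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
After passing to a subsequence, we have $c>0$ and $(F_n,\eps)$-separated sets $E_n$ with $|E_n|\geq e^{2c|F_n|}$. Let $A_n\subset E_n$ be given by Lemma~\ref{lem:count} for $F=F_n$, and put
\[
D_n=\{g\in F_n\colon \diam(gA_n)\geq\eps\}.
\]
Partition $X$ into $L\geq2$ cells of diameter less than $\eps$. Two distinct points of $A_n$ are sent at least $\eps$ apart by some $g\in F_n$, and this $g$ lies in $D_n$. So $x\in A_n$ is determined by the cells containing $gx$ for $g\in D_n$. Thus $e^{c|F_n|}\leq|A_n|\leq L^{|D_n|}$, that is,
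\[
|D_n|\geq\theta|F_n|,\quad\text{where }\theta=c/\log L>0 .
\]
Let $m_n$ be the distribution of $gA_n\in2^X$ when $g$ is chosen uniformly from $F_n$. We may assume that $m_n$ converges weak$^*$ to a probability measure $m$.

Given $i,j$ and a finite set $Q\subset G$ with $|Q|>M_{ij}$, let $O$ be the open set of those $Y$ for which every element of $Q$ is $(i,j)$-bad. By Lemma~\ref{lem:count}, $gA_n\notin O$ whenever $g\in F_n$ and $Qg\subset F_n$. Therefore
\[
m(O)\leq\liminf_{n\to\infty}m_n(O)\leq\lim_{n\to\infty}\sum_{s\in Q}\frac{|sF_n\setminus F_n|}{|F_n|}=0 .
\]
There are countably many triples $(i,j,Q)$, so $m$-almost every $Y$ satisfies (a).

For $s\in G$, the closed set $C_s=\{Y\colon\diam(sY)\geq\eps\}$ contains $gA_n$ whenever $sg\in D_n$. Therefore
\[
m(C_s)\geq\limsup_{n\to\infty}m_n(C_s)\geq\limsup_{n\to\infty}\frac{|D_n|-|F_n\setminus sF_n|}{|F_n|}\geq\theta .
\]
The sets $Y$ satisfying (b) form the decreasing intersection $\bigcap_{l}\bigcup_{k\geq l}C_{s_k}$, which thus has measure at least $\theta$. So some $Y$ satisfies both (a) and (b).
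\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Take $Y$ from Lemma~\ref{lem:limit}. By (b) and compactness, there are distinct $t_k\in S$ and points $a_k,b_k\in Y$ such that $t_ka_k\to a$ and $t_kb_k\to b$, where $\rho(a,b)\geq\eps$.

Let $U$ be an open set meeting $Y$, and let $V$ be an open set containing $z\in\{a,b\}$. Choose $U_i$ meeting $Y$ with $\overline{U_i}\subset U$, and $U_j$ containing $z$ with $\overline{U_j}\subset V$. For all large $k$, the set $Y$ meets $t_k^{-1}U_j$, and by (a) the element $t_k$ is not $(i,j)$-bad for $Y$. For such $k$,
\[
Y\cap U\cap t_k^{-1}V\supset Y\cap\overline{U_i}\cap t_k^{-1}\overline{U_j}\neq\emptyset .
\]
So Lemma~\ref{lem:criterion} applies, and any Cantor subset of the resulting Mycielski set is as required.
\end{proof}

\section{Final remarks}

\begin{rem}
The measure $m$ is only a convenient way to count. It can be avoided by the following form of Bergelson's intersectivity argument \cite{B85}. With $A_n$ and $D_n$ as above, pass to a subsequence along which
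\[
d(Q)=\lim_{n\to\infty}\frac{|\{g\in F_n\colon Qg\subset D_n\}|}{|F_n|}
\]
exists for every finite $Q\subset S$. Call $Q$ \emph{extendable} if, for some $r>0$, infinitely many $s\in S$ satisfy $d(Q\cup\{s\})\geq r$. The empty set is extendable, since $d(\{s\})\geq\theta$.

If $Q$ is extendable, then so is $Q\cup\{t\}$ for some $t\in S\setminus Q$. Otherwise, for any $N$ we could successively choose distinct $t_1,\dotsc,t_N\in S\setminus Q$ with $d(Q\cup\{t_k\})\geq r$ and $d(Q\cup\{t_k,t_l\})\leq N^{-2}$ for $k<l$. Inclusion-exclusion would give $1\geq Nr-1$, which fails for large $N$.

We obtain $Q_1\subset Q_2\subset\dotsb\subset S$ with $|Q_k|=k$ and $d(Q_k)>0$. Choose $n_k$ and $g_k\in F_{n_k}$ with $Q_kg_k\subset D_{n_k}$. Let $Y$ be a limit point of the sequence $g_kA_{n_k}$, and let $T=\bigcup_kQ_k$. Then $\diam(tY)\geq\eps$ for all $t\in T$. Since badness is an open condition, at most $M_{ij}$ elements of $T$ are $(i,j)$-bad for $Y$. The proof of Theorem~\ref{thm:scale}, with the $t_k$ taken from $T$, needs nothing more.
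\end{rem}

\begin{rem}
Lemma~\ref{lem:count} holds for every group, and amenability enters only in Lemma~\ref{lem:limit}. For general groups, exponentially large separated sets are not enough: \cite[Theorem 1.4]{L26} gives an action of positive naive entropy with no Li-Yorke pair along a certain infinite sequence.
\end{rem}

\begin{rem}
Let $\mu$ be an ergodic measure of positive entropy on $(X,G)$. Let $\mathcal P$ be its Pinsker $\sigma$-algebra, so that a finite partition is $\mathcal P$-measurable exactly when it has zero dynamical entropy. Let $\mu_x$ be the conditional measures given $\mathcal P$; they satisfy $g\mu_x=\mu_{gx}$ almost everywhere. The refinement \cite[Theorem 3.1]{HLY21} says the following.

\smallskip
\emph{For each infinite $S\subset G$ and $\mu$-a.e.\ $x$, the set $\supp(\mu_x)$ has a dense Mycielski subset which is $(S,\delta)$-scrambled for some $\delta=\delta(x)>0$.}
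\smallskip

Section 3 does not give this, but it too can be deduced from Lemma~\ref{lem:criterion} with only basic properties of entropy. Step 1 below is relative mixing over $\mathcal P$, which is known \cite{RW00,D01,H17,S18}. We prove it directly by conditioning on a sparse random set of coordinates, as in the pinning lemmas.

\smallskip
\emph{Step 1.} We claim that for Borel sets $A,B\subset X$ the functions
\[
d_k(x)=\mu_x(A\cap s_k^{-1}B)-\mu_x(A)\,\mu_x(s_k^{-1}B)
\]
tend to $0$ in $L^1(\mu)$. Let $u_k$ be a $\mathcal P$-measurable function with values $\pm1$ and $u_kd_k=|d_k|$. With $\phi_k=u_k1_{s_k^{-1}B}$ we have
\[
\|d_k\|_1=\int\bigl(1_A-\mathbb E_\mu(1_A|\mathcal P)\bigr)\phi_k\,d\mu .
\]
By weak compactness in $L^2(\mu)$, it suffices to show that any weak limit $\phi$ of a subsequence of $\{\phi_k\}$ is $\mathcal P$-measurable. After relabelling, assume that $\phi_k\to\phi$ weakly.

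Fix a real number $r$, and let $\gamma=\{\{\phi>r\},\{\phi\leq r\}\}$ and $\beta=\{B,X\setminus B\}$. Let $\xi_N$ be the partition generated by $u_1,\dotsc,u_N$, let $S_N=\{s_1,\dotsc,s_N\}$, and write $\alpha^F=\bigvee_{g\in F}g^{-1}\alpha$. Fix $0<p<1$, and form a random set $R\subset G$ by including each element independently with probability $p$.

Almost surely $R$ contains infinitely many $s_k$. Closed subspaces of $L^2(\mu)$ are weakly closed, so $\phi$ is then measurable with respect to $\bigvee_N(\xi_N\vee\beta^{R\cap S_N})$. By martingale convergence and bounded convergence, there is $N$ such that
\[
\mathbb E_R\,H_\mu\bigl(\gamma\,\big|\,\xi_N\vee\beta^{R\cap S_N}\bigr)<p .
\]
For finite $F\subset G$, subadditivity and the invariance of $\mu$ give
\[
H_\mu(\gamma^F)\leq H_\mu(\xi_N^F)+H_\mu(\beta^{R\cap S_NF})
+\sum_{g\in F}H_\mu\bigl(\gamma\,\big|\,\xi_N\vee\beta^{Rg^{-1}\cap S_N}\bigr).
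\]
Since $Rg^{-1}$ has the same law as $R$, taking expectations yields
\[
H_\mu(\gamma^F)\leq H_\mu(\xi_N^F)+p|S_NF|\log2+p|F| .
\]
Take $F=F_n$, divide by $|F_n|$ and let $n\to\infty$. As $\xi_N$ is $\mathcal P$-measurable and $|S_NF_n|/|F_n|\to1$, we get $h_\mu(G,\gamma)\leq2p$. Since $p$ and $r$ were arbitrary, $\phi$ is $\mathcal P$-measurable.

\smallskip
\emph{Step 2.} By Step 1 and a diagonal argument, there are distinct $t_k\in S$ such that, for a.e.\ $x$ and all $i,j$,
\begin{equation}\label{eq:fibre}
\mu_x(U_i\cap t_k^{-1}U_j)-\mu_x(U_i)\,\mu_x(t_k^{-1}U_j)\longrightarrow0 .
\end{equation}
Put $v(x)=\int\rho\,d(\mu_x\times\mu_x)$, which vanishes exactly when $\mu_x$ is a point mass. The set $\{v=0\}$ is invariant, and it is not conull because $\mu$ has positive entropy. By ergodicity, $v>0$ almost everywhere. For $r>0$, the set of $x$ with $v(t_kx)\geq r$ infinitely often has measure at least $\mu(\{v\geq r\})$. Letting $r\to0$ shows that $\limsup_kv(t_kx)>0$ almost everywhere.

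So for a.e.\ $x$ there is a subsequence, depending on $x$, along which $t_k\mu_x$ converges weak$^*$ to a measure $\eta$ that is not a point mass. Choose $a\neq b$ in $\supp(\eta)$. If $U_i$ meets $\supp(\mu_x)$ and $U_j$ contains $a$ or $b$, then along this subsequence \eqref{eq:fibre} gives
\[
\liminf_{k\to\infty}\mu_x(U_i\cap t_k^{-1}U_j)\geq\mu_x(U_i)\,\eta(U_j)>0 .
\]
Thus \eqref{eq:hit} holds for $Y=\supp(\mu_x)$, and Lemma~\ref{lem:criterion} completes the proof.
\end{rem}

\end{document}
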